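\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\medskip}

\newcommand\R{{\mathbb R}}
\newcommand\g{{\mathfrak g}}
\newcommand\tg{{\mathfrak t}}
\newcommand\vg{{\mathfrak v}}
\newcommand\Ng{{\mathfrak N}}
\newcommand\Og{{\mathfrak O}}
\newcommand\ot{\otimes}
\newcommand\we{\wedge}
\newcommand\p{\partial}
\newcommand\La{\Lambda}
\newcommand\vp{\varphi}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title{\bf Invariants of pseudogroup actions:\\
Leading monomials and\\ Finiteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Kruglikov--Lychagin finiteness theorem for
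the cohomology of covariants of a pseudogroup acting on a differential
equation. It rests on a single lemma about leading monomials. The
cohomology is shown to vanish at all points, generic or not, from an order
that depends only on the dimension of the manifold and on the orders of the
pseudogroup and the equation. Leading monomials also yield a direct proof
of the Lie--Tresse theorem for such actions.\footnote{pseudogroup,
covariants, Spencer cohomology, differential invariants, Tresse derivative,
Dickson's lemma.}
\end{abstract}

\section*{Introduction}

S.\,Lie \cite{Li} and A.\,Tresse \cite{Tr} discovered that finitely many
differential invariants of a transformation pseudogroup produce all the
others by invariant differentiation. For regular actions on the full space
of jets this was proved by Kumpera \cite{Kum}, see also \cite{MMR}.

Kruglikov and Lychagin \cite{KL1} considered actions on differential
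equations. They attached to such an action the complex of covariants and
proved a finiteness theorem: its cohomology vanishes from some order $l_0$
on, provided the tangent space of the submanifold lies in an open dense
part of the Grassmannian, determined by the characteristic variety of the
pseudogroup. Their argument has two cases, according to the codimension of
this variety. It involves Noether normalization, regular sequences, the
Poincar\'e $\delta$-lemma and three diagrams of complexes. From the
finiteness theorem they pass to a Lie--Tresse theorem for equations.

Later proofs have additional hypotheses. Olver and Pohjanpelto \cite{OP}
treat analytic, eventually free actions by moving frames and Gr\"obner
bases. Arnaldsson \cite{Ar} gives a simpler proof in that setting, based on
his theory of involutive moving frames. For algebraic actions Kruglikov and
Lychagin \cite{KL2} obtain stabilization of cohomology from a Noetherian
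property, and combine it with Rosenlicht's theorem to get global rational
generators. We do not consider this global question.

In this paper we reprove both theorems of \cite{KL1}. The dual of the space
of covariants is a subquotient of a free module over a polynomial ring. So
at any single point the vanishing follows from Hilbert's basis theorem, and
the real issue is to find one $l_0$ for all points and all tangent spaces.
We prove one reduction lemma for Koszul chains and use it twice, first to
bound the leading monomials and then to kill the cohomology. The only
results quoted in this argument are the lemmas of Dickson and K\"onig.
Characteristics play no role, and the exceptional part of the Grassmannian
disappears. The whole proof occupies \S\ref{S21} and \S\ref{S22}.

For the Lie--Tresse theorem we pass to an open set on which the collection
of leading monomials of invariants is maximal, and count dimensions. No
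freeness, analyticity or algebraicity is required.

The algebraic ideas are classical. Comparing the Koszul homology of a module
with that of its leading terms, Buchberger's criterion (a form of which
appears in Proposition \ref{bound}) and elimination orders all belong to the
theory of Gr\"obner bases \cite[Ch.~15]{Ei}. That bounded growth of degrees
bounds the length of an ascending chain is an idea of Seidenberg \cite{Se}.
Uniform bounds for elimination and for the $\delta$-lemma are due to Hermann
\cite{He} and Sweeney \cite{Sw}; we use neither. Finiteness arguments with
monomials go back to Tresse himself. The module $P$ of \S\ref{S22} is
essentially the prolonged symbol module of \cite{OP}, and the symbols of
invariants used in \S\ref{S23} form the symbolic system studied in
\cite{KL2}. Our contribution is the way these ideas are combined.

\section{Pseudogroups and invariants}\label{S1}

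This section recalls the setting of \cite{KL1}. The finiteness theorem needs
only \S\ref{S11}.

\subsection{Pseudogroup action and covariants}\label{S11}

Let $M$ be a smooth manifold of dimension $m=n+r$, and let $J^l=J^l_r(M)$ be
the space of jets $a_l=[N]^l_a$ of $n$-dimensional submanifolds $N\subset M$.
Put $T=T_aM$, $\tg=T_aN$ and $\vg=T/\tg$. The tangent space to the fibre of
$\rho_{l,l-1}:J^l\to J^{l-1}$ is $S^l\tg^*\ot\vg$.

Let $G=\{G^l\}$ be a transitive pseudogroup, given by groupoids $G^l$ of
$l$-jets of local diffeomorphisms. Let $\Ng=\{\Ng_l\subset J^l\}$ be a
$G$-invariant differential equation; the case $\Ng_l=J^l$ is allowed. We fix
a number $k\ge1$ that bounds the orders of $G$ and $\Ng$.

At a point of $\Ng$ we have the symbols $\g^l\subset S^lT^*\ot T$ of the
pseudogroup and $h^l\subset S^l\tg^*\ot\vg$ of the equation. They are spaces
of vector-valued homogeneous polynomials, and for $l\ge k$ each determines
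the next by prolongation:
\begin{equation}\label{prol}
\g^{l+1}=\{\theta\,|\,\delta_v\theta\in\g^l\ \ \forall v\in T\},\qquad
h^{l+1}=\{\theta\,|\,\delta_v\theta\in h^l\ \ \forall v\in\tg\}.
\end{equation}
Here $\delta_v$ is the derivative along $v$. Restricting a polynomial to
$\tg$ and reducing its values modulo $\tg$ gives a map
$\lambda:S^lT^*\ot T\to S^l\tg^*\ot\vg$. Since $\Ng$ is invariant,
$\lambda(\g^l)\subset h^l$.

\begin{dfn}[\cite{KL1}]
The space of $l$-covariants is $\Og^l=h^l/\lambda(\g^l)$. The cohomology of
covariants $H^{l-j,j}(\Og)$ is the cohomology of the Spencer complex
\begin{equation}\label{cov}
0\to\Og^l\stackrel\delta\to\Og^{l-1}\ot\tg^*\stackrel\delta\to\cdots
\stackrel\delta\to\Og^{l-n}\ot\La^n\tg^*\to0
\end{equation}
at the term $\Og^{l-j}\ot\La^j\tg^*$.
\end{dfn}

\subsection{Differential invariants and Tresse derivatives}\label{S12}

For $a_{l+1}=[N]^{l+1}_a$ let $L(a_{l+1})\subset T_{a_l}J^l$ be the tangent
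space to the $l$-jet extension of $N$. We identify it with $\tg$.

Here and in \S\ref{S23} we assume that $G$ and $\Ng$ are formally
integrable. Thus $\Ng_{l+1}\to\Ng_l$ is a surjective bundle, and
$L(a_{l+1})\subset T_{a_l}\Ng_l$ for $a_{l+1}\in\Ng_{l+1}$. For $l\ge k$ this
inclusion defines $\Ng_{l+1}$, so the fibres are affine spaces. The same
holds for $G$. We denote the projective limits by $G^\infty$ and
$\Ng_\infty$. The projections $\Ng_\infty\to\Ng_l$ are open maps.

Let $\Delta_l(a_l)$ be the tangent space to the $G^l$-orbit of
$a_l\in\Ng_l$. It projects onto $\Delta_{l-1}(a_{l-1})$. An {\em invariant
of order $l$\/} is a smooth function $f$ on an open subset of $\Ng_l$ with
$df|_{\Delta_l}=0$. It is {\em global\/} if its domain is $G$-invariant and
it is constant on whole orbits. The rank of $\Delta_l$ is lower
semicontinuous, hence locally constant on an open dense set of {\em
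regular\/} points. Near a regular point the differentials of invariants span
the annihilator of $\Delta_l$, by the Frobenius theorem.

Write $\hat df(a_{l+1})=df|_{L(a_{l+1})}\in\tg^*$. On the set where
$\hat df_1\we\dots\we\hat df_n\ne0$, the Tresse derivatives
$\hat\p_i=\hat\p/\hat\p f_i$ are defined by
\begin{equation}\label{tresse}
\hat df=\sum\nolimits_i\hat\p_i(f)\,\hat df_i.
\end{equation}
We put $\hat\p^J=\hat\p_1^{j_1}\cdots\hat\p_n^{j_n}$. The following facts are
standard; we include the proof because $G$ is given only by its jets.

\begin{prop}\label{transport}
Tresse derivatives of (global) invariants with respect to (global)
invariants are (global) invariants. Every $\vp\in G^\infty$ taking
$a_\infty$ to $b_\infty$ induces a bijection $\vp_*$ between the germs of
invariants at these points. It commutes with substitution into smooth
functions and with the formation of Tresse derivatives.
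\end{prop}

\begin{proof}
Let $\Gamma_l\subset G^l\times\Ng_l$ be the manifold of pairs $(\vp_l,a_l)$
for which $\vp_la_l$ is defined. Consider the submersions
$\pi(\vp_l,a_l)=a_l$ and $\pi'(\vp_l,a_l)=\vp_la_l$. Each of them maps the
fibres of the other submersively onto the orbits. So a germ $f$ at $a_l$ is
an invariant iff $f\circ\pi=f'\circ\pi'$ near $(\vp_l,a_l)$ for some germ
$f'$ at $b_l$. This $f'$ is unique, and by symmetry it is an invariant. Put
$\vp_*f=f'$. Global invariants satisfy $f\circ\pi=f\circ\pi'$ throughout.

Suppose $f\circ\pi=f'\circ\pi'$ on an open set $V\subset\Gamma_l$. Represent
a point $(\psi_{l+1},c_{l+1})\in\Gamma_{l+1}$ over $V$ by a diffeomorphism
$\psi$ and a submanifold $N\ni c$. The map
$x\mapsto([\psi]^l_x,[N]^l_x)$, $x\in N$, is tangent to $\Gamma_l$ at $x=c$.
Differentiating our identity along it gives
$\hat df(c_{l+1})=\psi_1^*\,\hat df'(\psi_{l+1}c_{l+1})$. If the same holds
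for $f_1,\dots,f_n$, then \eqref{tresse} shows that
$(\hat\p f/\hat\p f_i)\circ\pi=(\hat\p f'/\hat\p f'_i)\circ\pi'$ over $V$.
All the claims follow.
\end{proof}

\section{Homological methods}\label{S2}

We now prove the reduction lemma and the two finiteness statements.

\subsection{Leading monomials}\label{S21}

Let $S$ be a real polynomial ring in at most $m$ variables $x_i$. Let $F$ be
a free $S$-module with at most $m$ generators $e_s$ of degree $0$. Its
monomials are the elements $x^\alpha e_s$. We arrange the letters $x_i,e_s$
in any order and compare monomials lexicographically. Multiplication by
$x_i$ preserves the comparison.

{\em Dickson's lemma\/} \cite{Di} says that in any infinite sequence of
monomials some term divides a later one. Hence a set of monomials closed
under multiplication by the $x_i$ has finitely many elements that are
minimal under divisibility. We call them its {\em corners}. Also, ascending
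chains of such sets stabilize. For a graded submodule $R\subset F$, the
leading monomials of its non-zero homogeneous elements form such a set
$\op{lm}R$. The corners of $R$ are those of $\op{lm}R$.

Let $\La$ be the exterior algebra with one generator $\xi_i$ for each $x_i$.
Let $\p$ be the $S$-linear antiderivation with $\p\xi_i=x_i$. The Koszul
complex of $R$ in total degree $l$ is
$$
K_l(R):\qquad\cdots\stackrel\p\to R_{l-2}\ot\La^2\stackrel\p\to
R_{l-1}\ot\La^1\stackrel\p\to R_l\to0.
$$
For a monomial $\nu$, define the {\em weight\/} of the term
$\nu\,\xi_{i_1}\we\dots\we\xi_{i_j}$ to be the monomial
$x_{i_1}\cdots x_{i_j}\nu$. Then $\p$ preserves weights. Denote by $\bar z$
the component of highest weight of a non-zero chain $z\in K_l(R)$.

The monomials $\nu$ occurring in $\bar z$ are leading monomials of
coefficients of $z$, so they lie in $\op{lm}R$. Conversely, a non-zero
combination of terms of one weight, with all $\nu\in\op{lm}R$, equals
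$\bar w$ for a chain $w$ of $R$: replace each $\nu$ by a monic element of $R$
with leading monomial $\nu$.

\begin{lem}\label{red}
Let $l>m\kappa$ and $j\ge0$. Suppose that all corners of $R$ of degree
$\le l-j$ have degree $\le\kappa$. Then every chain in $R_{l-j}\ot\La^j$
either is a boundary, or differs by a boundary from a chain $z$ with
$\p\bar z\ne0$.
\end{lem}

\begin{proof}
In a non-zero class modulo boundaries choose a chain $z$ whose highest
weight $\mu$ is as low as possible. Suppose that $\p\bar z=0$. Since
$\deg\mu=l>m\kappa$, some $x_i$ occurs in $\mu$ with exponent $>\kappa$.
Write
$$
\bar z=u+\xi_i\we v,
$$
where $u$ and $v$ do not contain $\xi_i$. The part of $\p\bar z=0$ that is
free of $\xi_i$ reads $\p u=-x_iv$. In particular $u\ne0$.

Every monomial $\nu$ occurring in $u$ is a multiple of a corner of degree
$\le\kappa$. It contains $x_i$ with the same exponent $>\kappa$ as $\mu$
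does. Therefore $\nu/x_i\in\op{lm}R$, and $\xi_i\we(u/x_i)=\bar w$ for some
$w\in K_l(R)$. Now
$$
\p\bar w=u-\xi_i\we(\p u/x_i)=\bar z.
$$
So all weights in $z-\p w$ are lower than $\mu$, a contradiction.
\end{proof}

\begin{prop}\label{bound}
There is a number $\kappa(m,k)\ge k$ such that all corners of any submodule
$R\subset F$ generated by elements of degree $k$ have degree
$\le\kappa(m,k)$.
\end{prop}

\begin{proof}
List the corners $\mu_1,\mu_2,\dots$ in order of non-decreasing degree, so
that $\deg\mu_1=k$. We claim that $\deg\mu_{i+1}\le m\deg\mu_i$.

Suppose instead that $l=\deg\mu_{i+1}>m\deg\mu_i$. Take $f\in R_l$ with
leading monomial $\mu_{i+1}$. As $l>k$, we have $f=\p z$ for some
$z\in R_{l-1}\ot\La^1$. By Lemma \ref{red} with $j=1$ and $\kappa=\deg\mu_i$,
we may assume $\p\bar z\ne0$. Then $\mu_{i+1}$ is the weight of $\bar z$.
So it is the product of a variable and an element of $\op{lm}R$, which is
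impossible for a corner.

Thus $\deg\mu_i\le km^{i-1}$ for all $i$. Consider all finite sequences of
monomials in $x_1,\dots,x_m,e_1,\dots,e_m$ that obey these inequalities and
in which no term divides a later one. They form a finitely branching tree,
which depends only on $m$ and $k$. It has no infinite branch by Dickson's
lemma, and so it is finite by K\"onig's lemma. Let $\kappa(m,k)$ be the
largest degree occurring in it.
\end{proof}

\subsection{Finiteness theorem}\label{S22}

No integrability of $G$ or $\Ng$ is assumed in this subsection.

\begin{theorem}\label{vanish}
Let a pseudogroup $G$ act on an equation $\Ng$, both of order $\le k$, on a
manifold of dimension $m$. Put $l_0=m(\kappa(m,k)+1)$. Then at every point
of $\Ng$, whatever the tangent space $\tg$,
$$
H^{i,j}(\Og)=0\quad\text{ for all }\ i+j\ge l_0.
$$
\end{theorem}

This contains the finiteness theorem of \cite[\S2.3]{KL1}. The open dense
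set of admissible tangent spaces in that theorem can be taken to be the
whole Grassmannian.
\medskip

\begin{proof}
Choose a basis $x_1,\dots,x_m$ of $T$ whose first $n$ vectors span $\tg$.
Let $e_1,\dots,e_m$ be the dual basis, so that $e_{n+1},\dots,e_m$ span
$\vg^*$. Consider the free modules
$$
F=ST\ot T^*,\qquad F'=S\tg\ot\vg^*\subset F
$$
over the polynomial rings $ST$ and $S\tg$. Letting $ST$ act by
differentiation, we identify $F_l$ and $F'_l$ with the duals of
$S^lT^*\ot T$ and $S^l\tg^*\ot\vg$. Then $\delta_v$ is dual to multiplication
by $v$, and $\lambda$ is dual to the inclusion $F'\subset F$. Put
$$
R=\bigoplus_{l\ge k}\op{Ann}\g^l\subset F,\qquad
Q=\bigoplus_{l\ge k}\op{Ann}h^l\subset F',\qquad P=R\cap F'.
$$
By \eqref{prol}, $R$ and $Q$ are submodules generated in degree $k$. For
$l\ge k$ we have $P_l=\op{Ann}\lambda(\g^l)\supset Q_l$, whence
$(\Og^l)^*=P_l/Q_l$. Now let $l\ge l_0$. Then $l-n\ge k$, so complex
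\eqref{cov} is dual to the quotient $K_l(P)/K_l(Q)$ of Koszul complexes over
$S\tg$.

Order the letters so that those not occurring in $F'$ are the largest. Then
an element of $F$ lies in $F'$ as soon as its leading monomial does, so
$\op{lm}P=(\op{lm}R)\cap F'$. The divisors of a monomial of $F'$ also lie in
$F'$. Hence every corner of $P$ is a corner of $R$. By Proposition
\ref{bound}, all corners of $P$ and of $Q$ have degree $\le\kappa(m,k)$.

A non-zero cycle $z$ satisfies $\p\bar z=0$. Since $l>m\kappa(m,k)$, Lemma
\ref{red} shows that every cycle of $K_l(P)$ or $K_l(Q)$ is a boundary. Both
complexes are exact, and therefore so are their quotient and its dual
\eqref{cov}.
\end{proof}

\begin{remark}\rm
The bound can be made explicit. By Dub\'e \cite{Du}, if an ideal in $N$
variables is generated in degrees $\le D$, then its initial ideal is
generated in degrees $\le2(D^2/2+D)^{2^{N-1}}$. Applied to the ideal
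generated by $R_k$ in $\R[x,e]$, this lets one use that number, with $N=2m$
and $D=k+1$, in place of $\kappa(m,k)$.
\end{remark}

\subsection{The theorem of Lie and Tresse}\label{S23}

In \cite{KL1} the finite generation of invariants is derived by identifying
the symbols of invariants of order $l$ with $(\Og^l)^*$. In general they form
only a subspace of it. For instance, the affine group acting on plane curves
has $\dim\Og^2=1$, but no non-constant invariants of order 2. We therefore
work with the invariants directly.

Of the two density assumptions of \cite[\S2.4]{KL1} we keep only the one that
provides Tresse derivatives. It concerns the set
$$
\op{Reg}^2_q=\{a_q\in\Ng_q\,|\,\Delta_q(a_q)\cap L(a_{q+1})=0
\text{ for some }a_{q+1}\in\Ng_{q+1}\text{ over }a_q\}.
$$

\begin{theorem}\label{LT}
Let $G$ and $\Ng$ be formally integrable, and let $\op{Reg}^2_q$ be dense in
$\Ng_q$ for some $q\ge k$. Then $\Ng_\infty$ contains at most countably many
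open $G$-invariant sets $U_\alpha$, with dense union, with the following
property. On each $U_\alpha$ there are invariants $f_1,\dots,f_n$, with
Tresse derivatives $\hat\p_1,\dots,\hat\p_n$, and finitely many invariants
$g_j$, such that near any point of $U_\alpha$ every invariant is a smooth
function of finitely many $\hat\p^Jg_j$.
\end{theorem}

The statement is micro-local, as is the one in \cite{KL1} (see the
introduction of \cite{KL2}). Precisely, the generators are functions on an
open set $W_\alpha$, and are continued to $U_\alpha=G^\infty\cdot W_\alpha$
by the maps $\vp_*$. The continuation may have several branches; Remark
\ref{rkglobal} explains when it is single-valued.
\medskip

\begin{proof}
The space $\Ng_\infty$ has a countable base, and saturations of open sets are
open. So by Proposition \ref{transport} it is enough to find, in any
non-empty open $O\subset\Ng_\infty$, a non-empty open set $W$ with the
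required generators.

{\bf 1.} {\em Tresse derivatives and symbols.} The image of $O$ in $\Ng_q$
contains a regular point $a_q\in\op{Reg}^2_q$. On the affine fibre of
$\Ng_{q+1}$ over $a_q$, the condition $\Delta_q\cap L(a_{q+1})=0$ means that
one of finitely many polynomials is non-zero. It holds somewhere, hence on a
dense subset, and hence at a point of the image of $O$. So after shrinking
$O$ we have invariants $f_1,\dots,f_n$ of order $q$ with
$\hat df_1\we\dots\we\hat df_n\ne0$ on $O$.

From now on we call a function on an open subset of $J^l$ an invariant if its
restriction to $\Ng_l$ is one. In particular, the functions defining $\Ng_l$
are invariants. We extend the $f_i$ to $J^q$. The resulting operators
$\hat\p_i$ commute with restriction to $\Ng$, so they preserve invariants.
Let $\Theta_l\subset T^*J^l$ be the annihilator of $\Delta_l$, at the points
of $\Ng_l$. Near regular points it is spanned by differentials of invariants.
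Shrinking $O$ again, we fix invariants $y_1,\dots,y_c$ of order $q$ whose
differentials form a basis of $\Theta_q$ over $O$.

The symbol $\sigma(\theta)\in S^l\tg\ot\vg^*$ of a covector $\theta$ on $J^l$
is its restriction to the fibre of $\rho_{l,l-1}$. Since $\Delta_l$ projects
onto $\Delta_{l-1}$, the kernel of $\sigma$ on $\Theta_l$ is $\Theta_{l-1}$.
Let $x_1,\dots,x_n$ be the frame of $\tg$ dual to
$\hat df_1,\dots,\hat df_n$, and choose a frame $e_1,\dots,e_r$ of $\vg^*$
over $O$ (shrunk if necessary). Now all symbols lie in one free module, to
which \S\ref{S21} applies. For a function $g$ of order $l>q$, with
$\hat\p_ig$ regarded as a function of order $l+1$, we have
\begin{equation}\label{symb}
\sigma(d\,\hat\p_ig)=x_i\,\sigma(dg).
\end{equation}
Indeed, in a chart $\hat\p_i$ is the total derivative along $x_i$, and its
coefficients have order $q+1\le l$.

{\bf 2.} {\em Choice of generators.} For a non-empty open $W\subset O$,
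define a set $I(W)$ of monomials of degrees $>q$ as follows. A monomial $\mu$
of degree $l$ belongs to $I(W)$ if there is a finite family of invariants of
order $l$, defined over $W$, such that at each point of $W$ some linear
combination of their symbols has leading monomial $\mu$.

By \eqref{symb}, the set $I(W)$ is closed under multiplication by the $x_i$.
It can only grow when $W$ shrinks. By Dickson's lemma we can therefore choose
$W$ so that $I(W')=I(W)=:I$ for all non-empty open $W'\subset W$. Let the
$g_j$ be $y_1,\dots,y_c$ together with the families that serve the finitely
many corners of $I$. Let $I_i$ be the set of monomials of degree $i$ in $I$,
and put
$$
c_l=c+\sum\nolimits_{q<i\le l}\#I_i,\qquad l\ge q.
$$

By \eqref{symb}, at every point of $W$ the symbols of the functions
$\hat\p^Jg_j$ of order $i>q$ span a space whose leading monomials include
$I_i$. Hence {\em at every point of\/ $W$, some $c_l$ of the functions
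$\hat\p^Jg_j$ of order $\le l$ have independent differentials}.

On the other hand, let $i>q$. Every non-empty open subset of $W$ contains a
non-empty open $W'$ over which $\Theta_i$ is spanned by the differentials of
finitely many invariants. The leading monomials of the space
$\sigma(\Theta_i)$ are determined by the ranks of finitely many matrices with
smooth entries. So after shrinking $W'$ they do not depend on the point. Then
they belong to $I(W')=I$, whence
$$
\dim\Theta_i-\dim\Theta_{i-1}=\dim\sigma(\Theta_i)\le\#I_i\quad\text{on }W'.
$$
Summing over $i$, we see that {\em $\dim\Theta_l\le c_l$ on an open dense
subset of\/ $W$}.

{\bf 3.} {\em Generation.} Let $b_\infty\in W$ and $l\ge q$. Among the
$\hat\p^Jg_j$ of order $\le l$ choose $z_1,\dots,z_{c_l}$ with independent
differentials at $b_l$. By step 2 these differentials span $\Theta_l$ on a
dense part of a neighbourhood of $b_l$ in $\Ng_l$. So for any invariant $f$
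of order $l$ defined near $b_l$,
$$
df\we dz_1\we\dots\we dz_{c_l}=0
$$
on this dense part, and by continuity at all points of $\Ng_l$ near $b_l$.
Taking for $f$ the functions defining $\Ng_l$, we see that the span of the
$dz_i$ contains the conormal space of $\Ng_l$. Therefore the map
$z|_{\Ng_l}$ has constant rank near $b_l$. By the rank theorem, $f|_{\Ng_l}$
is a smooth function of $z_1,\dots,z_{c_l}$ there.
\end{proof}

\begin{remark}\label{rkglobal}\rm
Suppose that for each $l\ge q$ the differentials of {\em global\/} invariants
span the annihilator of $\Delta_l$ on an open dense subset of $\Ng_l$, as is
taken for granted in \cite[\S1.4]{KL1}. Use only global invariants in steps 1
and 2. This class is closed under Tresse derivatives by Proposition
\ref{transport}, so the proof is unchanged. It gives generators $f_i,g_j$
that are single-valued on $U_\alpha$ and constant on the orbits.

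Some such assumption is needed for single-valued generators. Let $G$ be
generated by the translations and positive dilations of the plane and by
$SL_2(\mathbb Z)$, and let $\Ng$ be the equation of parabolas. The tangent
line is constant along $\Delta_q$ and turns along $L$, so
$\op{Reg}^2_q=\Ng_q$. But the $G$-orbits of pointed parabolas correspond to
the orbits of the positive diagonal subgroup on
$SL_2(\mathbb Z)\backslash SL_2(\R)$, that is, of the modular geodesic flow.
One of these is dense \cite{At}, so every global invariant is constant.
\end{remark}

\end{document}
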